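\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[DIV=11]{typearea}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[procnumbered,ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DontPrintSemicolon
\SetProcNameSty{textsc}
\newcommand{\vol}{\operatorname{vol}}

\title{A Simple Algorithm for Decremental Single-Source Reachability on Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henzinger, Krinninger, and Nanongkai [ICALP 2015] showed that single-source reachability and strongly connected components can be maintained under edge deletions with constant query time and expected total update time $O(m^{2/3}n^{4/3+o(1)}+m^{3/7}n^{12/7+o(1)})$, for a directed graph with $n$ nodes and $m$ edges.
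Bernstein, Probst, and Wulff-Nilsen [STOC 2019] later achieved $O(m\log^4 n)$.
We give a short, self-contained proof of the bound $O((m+n)\log^5 n)$, which implies the first of these results.
The algorithm is a single step, applied $O(\log n)$ times, that halves the number of backward edges in an ordered partition of the nodes.
In this step a node keeps its place while it is close to a majority of some random roots, and is otherwise cut out together with a ball around it.
The answers are always correct, and the time bound holds in expectation and with high probability against an oblivious adversary.
\end{abstract}

\section{Introduction}

This paper is about reachability in a directed graph $G$ that starts with $n$ nodes and $m$ edges and loses its edges one at a time.
In the \emph{decremental single-source reachability} problem, a query names a node and asks whether a fixed source $s$ can still reach it.
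In the \emph{decremental strongly connected components} problem, a query names two nodes and asks whether they lie in the same strongly connected component (SCC).
Queries must take constant time, and an algorithm is measured by its \emph{total update time}, summed over the initialization and all deletions.
The adversary is \emph{oblivious}: the deletions do not depend on the random choices of the algorithm.

\paragraph*{Related Work.}
The Even--Shiloach tree (ES-tree)~\cite{ES81,HK95} solves the single-source problem in time $O(mn)$, and time $O(m)$ suffices on acyclic graphs~\cite{Ita88}.
Roditty and Zwick~\cite{RZ08} and \L\k{a}cki~\cite{Lac13} maintain SCCs in time $O(mn)$.
Henzinger, Krinninger, and Nanongkai were the first to beat this bound~\cite{HKN14}.
The main theorem of their second paper~\cite{HKN15} gives, for both problems, an expected total update time of
\begin{equation}\label{eq:HKN}
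O\bigl(m^{2/3}n^{4/3+o(1)}+m^{3/7}n^{12/7+o(1)}\bigr),
\end{equation}
with answers that are correct with high probability.
Its proof combines approximate path unions, a hierarchy of centers, decremental transitive closure, and two reductions from~\cite{HKN14}.

Chechik et al.~\cite{CHI16} obtained $\tilde O(m\sqrt n)$ by maintaining a small separator whose removal leaves SCCs of low diameter.
They treat these SCCs with randomly rooted ES-trees and the separator with \L\k{a}cki's data structure.
Bernstein, Probst, and Wulff-Nilsen~\cite{BPW19} replaced the latter by a hierarchy of separators and reached $O(m\log^4 n)$.
Theirs is the work closest to ours.
Deterministic algorithms that beat $O(mn)$ rely on directed expanders~\cite{BPS20} or on interior point methods~\cite{BCK24,CLMW26}; the latter take time $m^{1+o(1)}$.

\paragraph*{Our Results.}
We solve both problems in expected total update time $O((m+n)\log^5 n)$, with answers that are always correct (Theorem~\ref{thm:main}).
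This is within~\eqref{eq:HKN} for every density, and it is one logarithmic factor slower than~\cite{BPW19}.
Our contribution is the simplicity of the algorithm and its proof.
The proof uses no earlier result as a black box, and its only probabilistic ingredient is a union bound.

\paragraph*{Techniques.}
From~\cite{BPW19} we take the plan of $O(\log n)$ layers, each halving a set that meets all cycles, and the ES-tree that measures distance by this set.
We replace what happens inside a layer, in two ways.

(1) \emph{A majority of roots instead of one root.}
In~\cite{CHI16,BPW19} each component has one random root.
When its diameter grows, one computes a separator that is small relative to both of its sides, decomposes what was cut off into SCCs of low diameter, and rebuilds the trees if the root is lost.
The separators depend on the roots, which makes it delicate to bound the rebuilding.
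We use instead the rule from the \emph{static} low-diameter decomposition of Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNW22}: sample $O(\log n)$ roots, cut out a ball around any node that is close to too few of them, and recurse on the ball.
Our main observation is that this rule works under deletions as it stands, provided that the trees of the roots ignore the cuts.
The trees then see a graph that is independent of the roots, so with high probability every ball that is ever cut out is small.
A node that is cut out never forces us to replace a root, and balls are grown from one side only.

(2) \emph{Ordered blocks instead of components.}
A layer of~\cite{BPW19} maintains the exact SCCs of a subgraph.
We ask only for an ordered partition whose blocks lie \emph{inside} SCCs of $G$, a bare version of the approximate topological orders of~\cite{BPW20}.
The backward edges of such a partition automatically meet every cycle through several blocks.
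The majority rule certifies the blocks by itself, because two majorities intersect.
As a result the algorithm never runs a static SCC computation and maintains no separator sets.

\paragraph*{Outline.}
Section~\ref{sec:prelim} defines the ordered partitions and proves the two standard tools in the form we need.
Section~\ref{sec:halving} presents the halving step, and Section~\ref{sec:main} iterates it.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be the current graph, without loops or parallel edges.
It has $n\ge2$ nodes and initially $m<n^2$ edges.
We write $E(A,B)$ for the set of current edges from $A$ to $B$, and $G[X]$ for the subgraph induced by $X$.
Let $\vol(X)=\sum_{v\in X}(1+\deg v)$, where $\deg v$ counts the edges incident to $v$ in the initial graph.
Throughout,
\[
L=\lceil\log_2 n\rceil,\qquad D=6L,\qquad h=4DL,\qquad k=24L .
\]
These will be the recursion depth $D$, the radius $h$, and the number of roots $k$.

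Consider a partition of $V$ into a sequence of \emph{blocks}.
An edge is \emph{backward} if the block of its head comes strictly before the block of its tail.
A \emph{split} takes a nonempty subset $Y$ of a block $B$ and makes it a new block, placed directly before or directly after $B\setminus Y$.
We say that the nodes of $Y$ are \emph{moved}, and we discard $B\setminus Y$ if it is empty.
Backward edges stay backward under a split.
The new backward edges are $E(B\setminus Y,Y)$ if $Y$ is placed before, and $E(Y,B\setminus Y)$ if it is placed after.

\begin{definition}\label{def:order}
A \emph{$b$-order} is an ordered partition of $V$ that is updated by splits after each deletion, such that
\begin{enumerate}
\item[(a)] after the initialization and after every update, each block is contained in an SCC of $G$;
\item[(b)] each node is moved at most $D$ times in total;
\item[(c)] at most $b$ edges are ever backward.
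\end{enumerate}
\end{definition}

Fix a $b$-order, and let $X$ be a union of blocks; it remains one after any split.
For $u,v\in X$, let $d_X(u,v)$ be the least number of backward edges on a walk from $u$ to $v$ that follows edges of $G[X]$ and may also jump freely between nodes of the same block.
By~(a), if $d_X(u,v)$ is finite after an update, then $u$ can reach $v$ in $G$.
Reversing all edges together with the order of the blocks preserves the set of backward edges.
It therefore suffices to prove each of the next two lemmas in one direction.

The first lemma is a version of the generalized ES-tree of~\cite{BPW19}, which combines~\cite{ES81} and~\cite{Ita88}.

\begin{lemma}[ES-tree]\label{lem:ES}
Given a union of blocks $X$ and a node $r\in X$, we can maintain the set $\{v\in X\mid d_X(r,v)\le h\}$ under deletions and splits in total time $O(h\vol(X))$.
This set only shrinks.
The same holds for $\{v\in X\mid d_X(v,r)\le h\}$.
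\end{lemma}

\begin{proof}
Let $\ell(e)=1$ if $e$ is backward and $\ell(e)=0$ otherwise.
Each node $v\in X$ has a label $\lambda(v)$, initially $0$.
Labels are equal within a block, and a moved node keeps its label.
An edge $e=(u,v)$ of $G[X]$ is \emph{tight} if it joins different blocks and $\lambda(v)=\lambda(u)+\ell(e)$.
At the start, and after each deletion or split, we apply the following rule for as long as possible: if a block in $X$ does not contain $r$, has label at most $h$, and is entered by no tight edge, raise its label by one.

At all times $\lambda(r)=0$, and $\lambda(v)\le\lambda(u)+\ell(e)$ for every edge $e=(u,v)$ of $G[X]$.
Indeed, $\ell$ never decreases, and a block is raised only if this inequality is strict for all edges entering it.
Hence $\lambda(v)\le d_X(r,v)$.
Conversely, suppose that the rule no longer applies and $\lambda(v)\le h$.
Start at the block of $v$ and follow tight edges in reverse.
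Each step either lowers the label, or keeps it and leads to an earlier block.
So no block repeats, and we can continue until we reach the block of $r$.
This gives a walk from $r$ to $v$ with $\lambda(v)$ backward edges.
Thus $d_X(r,v)\le h$ if and only if $\lambda(v)\le h$.

We store for each block the number of tight edges entering it, and keep a list of the blocks to which the rule applies.
The contribution of an edge to these counters changes only when it is deleted or one of its endpoints is raised or moved.
Each node is raised at most $h+1$ times and moved at most $D\le h$ times, and each time we scan its edges.
\end{proof}

The second lemma is the usual ball-growing argument~\cite{Awe85}.
Let $\beta(Y)$ denote the current number of backward edges with both endpoints in $Y$.

\begin{lemma}[Ball growing]\label{lem:ball}
Given a union of blocks $K$ and a node $v\in K$, we can find in time $O(\vol(Y))$ a union of blocks $Y$ with
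\[
v\in Y\subseteq\{u\in K\mid d_K(u,v)\le h\}
\qquad\text{and}\qquad
|E(K\setminus Y,Y)|\le\frac{\beta(Y)}{2D}.
\]
We call $Y$ an \emph{in-piece} of $v$ in $K$.
An \emph{out-piece}, defined with $d_K(v,u)$ and $E(Y,K\setminus Y)$, can be found in the same way.
\end{lemma}

\begin{proof}
Let $Y_j=\{u\in K\mid d_K(u,v)\le j\}$, and return the first of $Y_0,Y_1,\dots$ that satisfies the inequality.
Every edge from $K\setminus Y_j$ to $Y_j$ is backward and has its tail in $Y_{j+1}$, so
\[
\beta(Y_{j+1})\ge\beta(Y_j)+|E(K\setminus Y_j,Y_j)| .
\]
If $Y_0,\dots,Y_h$ all violated the inequality, we would get $\beta(Y_1)\ge1$ and then
$\beta(Y_{h+1})\ge(1+\frac1{2D})^h\ge 2^{2L}\ge n^2>m$, which is impossible.

A breadth-first search with lengths $0$ and $1$, which adds whole blocks at a time, generates the sets $Y_j$ and the two edge counts.
It scans only edges incident to the returned set, each $O(1)$ times.
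\end{proof}

\section{Halving Data Structure}\label{sec:halving}

This section turns a $b$-order, the \emph{input}, into a $b/2$-order, the \emph{output}.
The notation $d_X$ and $\beta$ and both lemmas above always refer to the input.

\begin{proposition}\label{prop:halving}
There is a data structure that, given the deletions in $G$ and the splits of a $b$-order, maintains a $b/2$-order unless it reports a failure and stops.
Its total running time is always $O((m+n)\log^4 n)$.
If the deletions and the input do not depend on its random choices, it fails with probability at most $n^{-3}$.
\end{proposition}

\subsection{Algorithm Description}

The data structure consists of \emph{regions}.
A region is a nonempty set $X$ that is a union of input blocks.
It never changes once it is created.
It has a shrinking \emph{core} $K_X\subseteq X$, initially $X$, and the nonempty cores are the output blocks.

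When $X$ is created, we draw $k$ \emph{roots} from $X$, uniformly and independently; roots are always counted with multiplicity.
For each root we run both ES-trees of Lemma~\ref{lem:ES} on $X$.
These trees keep running on all of $X$, whatever happens to the core.
The \emph{in-ball} and the \emph{out-ball} of a node $v\in X$ are
\[
\{u\in X\mid d_X(u,v)\le h\}\qquad\text{and}\qquad\{u\in X\mid d_X(v,u)\le h\}.
\]
We call $v$ \emph{light} in $X$ if one of these two balls contains at most $k/2$ roots.
The trees tell us which roots lie in which balls.

Initially the output is the single block $V$; we create the region $V$ and call \textsc{Carve}$(V)$.
After a deletion, we first pass the deleted edge and all resulting splits of the input to the trees.
Then we call \textsc{Carve}$(X)$ for every region $X$ whose core contains a light node.

\begin{procedure}[ht]
\caption{Carve($X$)}
\While{$K_X$ contains a node $v$ that is light in $X$}{
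  \eIf{the in-ball of $v$ contains at most $k/2$ roots}{
    $Y\gets$ an in-piece of $v$ in $K_X$\;
    Split $Y$ off the output block $K_X$, placing it before the rest\;
  }{
    $Y\gets$ an out-piece of $v$ in $K_X$\;
    Split $Y$ off the output block $K_X$, placing it after the rest\;
  }
  \lIf{$|Y|>\frac78|X|$}{report a failure and stop}
  $K_X\gets K_X\setminus Y$\;
  Create the region $Y$ as a child of $X$ and call \textsc{Carve}$(Y)$\;
}
\end{procedure}

Every core remains a union of input blocks, since we only remove such unions from it.
Hence Lemma~\ref{lem:ball} applies whenever it is used.

\subsection{Correctness}

\begin{lemma}\label{lem:depth}
Every node lies in at most $D$ regions.
\end{lemma}

\begin{proof}
The children of a region are disjoint, so a node lies in at most one region of each depth $0,1,2,\dots$.
A region of depth $D$ would have at most $(7/8)^{6L}n<2^{-L}n\le1$ nodes, so there is none.
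\end{proof}

\begin{lemma}
As long as no failure occurs, the output is a $b/2$-order.
\end{lemma}

\begin{proof}
We check the three conditions of Definition~\ref{def:order}.

(a) Let $u,v\in K_X$ after the initialization or an update.
Neither node is light, so the out-ball of $u$ and the in-ball of $v$ each contain more than half of the roots.
Some root $r$ lies in both.
Then $d_X(u,r)$ and $d_X(r,v)$ are finite, and $u$ can reach $v$ in $G$.

(b) A node is moved only when it enters a new region, so Lemma~\ref{lem:depth} applies.

(c) The output starts without backward edges.
By Lemma~\ref{lem:ball}, the split that creates a region $Y$ adds at most $\beta(Y)/(2D)$ of them, with $\beta(Y)$ evaluated at that moment.
At most $b$ edges are ever backward in the input, and each lies inside at most $D$ regions.
The values $\beta(Y)$ therefore sum to at most $Db$, and at most $b/2$ edges are ever backward in the output.
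\end{proof}

\begin{lemma}
If the deletions and the input do not depend on the random choices of the data structure, a failure occurs with probability at most $n^{-3}$.
\end{lemma}

\begin{proof}
Fix the deletions and the input, and condition on everything up to the moment when a region $X$ is created.
The balls of $X$ depend only on $X$, the deletions, and the input.
Thus all of its present and future balls, at most $2n(m+1)\le2n^3$ sets, are determined before its roots are drawn.
Call $X$ \emph{unlucky} if one of these balls has more than $\frac78|X|$ nodes but contains at most $k/2$ roots.
For a fixed ball of that size, some $k/2$ of the $k$ draws must all miss it, which has probability at most
\[
\binom{k}{k/2}8^{-k/2}\le2^{-k/2}\le n^{-12}.
\]
So $X$ is unlucky with probability at most $2n^{-9}$.
By Lemma~\ref{lem:depth}, at most $nD\le6n^2$ regions are created.
Hence some region is unlucky with probability at most $12n^{-7}\le n^{-3}$.

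Since $d_X\le d_{K_X}$ on $K_X$, the piece $Y$ chosen by \textsc{Carve}$(X)$ is a subset of a ball of $v$ that contains at most $k/2$ roots.
If $|Y|>\frac78|X|$, then $X$ is unlucky.
\end{proof}

\subsection{Running Time Analysis}

Each region $X$ stores its own copy of $G[X]$ and of the input blocks in it.
Each node stores the at most $D$ regions containing it, so a deletion or split is passed only to the regions it concerns.
The $2k$ trees of $X$ take time $O(kh\vol(X))$.
For each node of $X$ we keep two counters for the roots in its balls.
They are decremented at most $2k$ times in total, and we queue the node when it becomes light.
Finding a piece $Y$ and splitting it off takes time $O(\vol(Y))$, and the pieces cut from $X$ are disjoint.
Thus the region $X$ costs $O(kh\vol(X))$ in all.
By Lemma~\ref{lem:depth}, the volumes of all regions sum to at most $D(2m+n)$.
The total time is $O(khD(m+n))=O((m+n)\log^4 n)$, which completes the proof of Proposition~\ref{prop:halving}.

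\section{Reachability via Repeated Halving}\label{sec:main}

It remains to apply the halving step until no backward edge is left.

\begin{theorem}\label{thm:main}
Strongly connected components and single-source reachability can be maintained under edge deletions with constant query time and answers that are always correct.
Against an oblivious adversary, the total update time is $O((m+n)\log^5 n)$ in expectation and with high probability.
In particular, for $m\ge1$ the expected total update time is $O(m^{2/3}n^{4/3+o(1)}+m^{3/7}n^{12/7+o(1)})$.
\end{theorem}

\begin{proof}
The singletons, in any fixed order, form an $m$-order.
On top of it we stack $2L$ copies of the data structure of Proposition~\ref{prop:halving}.
Each has its own random choices and takes the output of the one below as its input.
We initialize them, and update them after each deletion, from the bottom up.
The top output is an $(m/2^{2L})$-order, and $m/2^{2L}<1$, so it has no backward edges.
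Every cycle of $G$ thus stays within one block.
Together with condition~(a), this shows that the blocks are exactly the SCCs.
A query compares the blocks of its two nodes.

If some layer fails, we discard all layers and start a new attempt on the current graph with fresh random choices.
Each attempt takes time $O((m+n)\log^5 n)$.
The input of a layer is determined by the deletions and the layers below it.
Hence, whatever happened in earlier attempts, an attempt fails with probability at most $2Ln^{-3}\le1/n$.
The expected number of attempts is at most $2$, and for every integer $a\ge1$ it takes more than $a$ attempts with probability at most $n^{-a}$.

For single-source reachability we use the standard reduction.
Replace the edges entering $s$ by an edge $(v,s)$ for every $v\ne s$, and ignore deletions of edges entering $s$.
This adds fewer than $n$ edges and does not change which nodes $s$ can reach.
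These nodes now form the SCC of $s$.

Finally, $1\le m<n^2$ implies $m+n\le2m^{2/3}n^{4/3}$, which gives the last claim.
\end{proof}

\end{document}
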